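\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\CFKa}{\widehat{CFK}}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\alphas}{\boldsymbol{\alpha}}
\newcommand{\betas}{\boldsymbol{\beta}}
\newcommand{\gammas}{\boldsymbol{\gamma}}

\begin{document}

\title[Floer homology of alternating knots]{A short calculation of the Floer homology of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ozsv\'ath and Szab\'o expressed the bigrading of the knot Floer complex in
terms of Kauffman states, and deduced that the knot Floer homology of an
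alternating knot is determined by its Alexander polynomial and signature.
We give a short proof of both results, with integer coefficients and
absolute gradings. The two relative gradings are read off from one linear
identity at the corners of a crossing, and the absolute grading is fixed by
reflecting in the plane of projection. The proof needs no combinatorial
theory of states and no exact triangle.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Knots} and~\cite{RasmussenThesis}, Ozsv\'ath--Szab\'o and Rasmussen
associated to an oriented knot $K\subset S^3$ a sequence of graded Abelian
groups $\HFKa(S^3,K,s)$, whose Euler characteristics are the coefficients of
the Alexander polynomial. These are the homology groups of a complex
$\CFKa(S^3,K)$ built from a Heegaard diagram. Its generators carry a Maslov
grading $\gr$, which the differential lowers by one, and an Alexander grading
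(or filtration level) $A$, which the differential preserves and which gives
the index $s$.

In~\cite{Alternating}, Ozsv\'ath and Szab\'o calculated both gradings from a
knot projection, and thereby determined $\HFKa$ for all alternating knots,
extending work of Rasmussen on two-bridge knots~\cite{Rasmussen}. The purpose
of this note is to give a simpler proof of these two theorems.

\subsection{States and their gradings}

Let $G\subset S^2$ be a \emph{decorated projection} of $K$, that is, a generic
projection with one marked edge. Call the two regions along the marked edge
$R_0$ and $R_1$. Each crossing $v$ has four \emph{corners}, one in each
quadrant. Let $i_v$ be the corner between the two incoming edges, $o_v$ the
corner between the two outgoing edges, and $\epsilon(v)=\pm1$ the sign of the
crossing.

\begin{defn}[Kauffman~\cite{Kauffman}]
A \emph{state} $x$ is a choice of a corner $x(v)$ at each crossing $v$, such
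that $R_0$ and $R_1$ contain no chosen corner and every other region contains
exactly one.
\end{defn}

Write $x_c=1$ if $x$ chooses the corner $c$, and $x_c=0$ otherwise. Put
\[
M(x)=-\sum_v \epsilon(v)\,x_{o_v},
\qquad
S(x)=\frac12\sum_v \epsilon(v)\,(x_{i_v}-x_{o_v}).
\]

\begin{theorem}[Theorem~1.2 of~\cite{Alternating}]
\label{thm:States}
For every decorated projection of a knot $K\subset S^3$, there is a Heegaard
diagram for $K$ whose complex $\CFKa(S^3,K)$ has the states as a basis over
$\Z$. The gradings of a state $x$ are $\gr(x)=M(x)$ and $A(x)=S(x)$.
\end{theorem}

\subsection{The case of alternating knots}

We normalize the signature so that it is $-2$ for the right-handed trefoil.

\begin{theorem}[Theorem~1.3 of~\cite{Alternating}]
\label{thm:Alternating}
Let $K\subset S^3$ be an alternating knot with signature $\sigma$ and
symmetrized Alexander polynomial $\Delta_K(T)=\sum_s a_sT^s$. For every
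$s\in\Z$, the group $\HFKa(S^3,K,s)$ is isomorphic to $\Z^{|a_s|}$, and it is
concentrated in degree $s+\frac{\sigma}{2}$.
\end{theorem}

\subsection{Comparison with earlier proofs}

The proof in~\cite{Alternating} joins any two states by a chain of
transpositions, using Kauffman's Clock Theorem. It exhibits a domain for each
of four types of transposition, and finds their Maslov indices by comparison
with diagrams for connected sums of $S^1\times S^2$. It then normalizes $A$
by Kauffman's state sum for $\Delta_K$, and $\gr$ by a canonical state, whose
existence and uniqueness take a separate induction.

None of these steps appears below. We take an arbitrary domain between two
arbitrary states and write down its boundary condition at a corner
(Lemma~\ref{lemma:Corner}). Summing this identity in two ways gives the two
relative gradings. To normalize them, we slide the attaching circles until
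the diagram is symmetric about the plane of projection; the symmetry forces
all degrees to vanish. Kauffman's state sum comes out as a consequence.

We keep three things from~\cite{Alternating}: the Heegaard diagram, the idea
of sliding its curves forward along the knot, and the final comparison with
the Gordon--Litherland formula. The one later tool we use is Lipshitz's
formula for the Maslov index in an arbitrary Heegaard
diagram~\cite{Lipshitz}. The observation that this formula makes the gradings
local is not new. In the work closest to ours, Zibrowius~\cite{Zibrowius,
ZibrowiusThesis} uses a version of it to grade Heegaard diagrams for tangles,
shows that the gradings add under gluing, and evaluates them on one-crossing
tangles. Those gradings are relative, so they do not locate the diagonal in
Theorem~\ref{thm:Alternating}. Lemma~\ref{lemma:Corner} takes the place of
that theory of tangles and gluing.

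A different route is induction with the unoriented skein exact triangle. This
was done over $\Z/2\Z$ by Manolescu and Ozsv\'ath~\cite{MO}, who use both
Lipshitz's formula and the grading formulas of~\cite{Alternating}. It was
done with grid diagrams by Wong~\cite{Wong}, who constructs the triangle over
$\Z$; see also~\cite[Chapter~10]{GridBook}. That route reaches all
quasi-alternating links, but it requires the theory for links, the exactness
of the triangle, and the degrees of its maps.

\section{Proof of Theorem~\ref{thm:States}}

\subsection{Gradings in a Heegaard diagram}
\label{subsec:Background}

We first list the facts we use from Floer theory. They hold for every doubly
pointed Heegaard diagram $(\Sigma,\alphas,\betas,w,z)$ of a knot in $S^3$.
The surface $\Sigma$ is oriented as the boundary of the $\alpha$-handlebody.

A \emph{generator} is a set of points of $\alphas\cap\betas$, one on each
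curve. A \emph{domain} from $x$ to $y$ is an integer combination $D$ of the
components of $\Sigma-\alphas-\betas$ with $\partial(\partial_\alpha D)=y-x$,
where $\partial_\alpha D$ is the part of $\partial D$ lying on $\alphas$.
Since $H_1(S^3)=0$, any two generators are joined by a domain. Let $n_p(D)$
be the average multiplicity of $D$ around the point $p$, and let
$n_x(D)=\sum_{p\in x}n_p(D)$. Let $e(D)$ be the Euler measure. It is additive,
a polygon with interior angles $\theta_j$ has measure
$1-\sum_j(\pi-\theta_j)/2\pi$, and $\alphas$ and $\betas$ are taken to meet
at right angles.

By Lipshitz's index formula~\cite[Corollary~4.10]{Lipshitz}, the grading of
the complex $\CFa(\Sigma,\alphas,\betas,w)$ of~\cite{HolDisk} satisfies
\begin{equation}
\label{eq:Index}
\gr_w(x)-\gr_w(y)=e(D)+n_x(D)+n_y(D)-2n_w(D)
\end{equation}
for every domain $D$ from $x$ to $y$. It is normalized so that the homology
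$\HFa(S^3)\cong\Z$ of this complex lies in degree zero. Using $z$ in place of
$w$ gives a second grading $\gr_z$. The gradings of the knot complex
are\footnote{See~\cite[Section~1.2]{Zemke}. The formula for $A$ also follows
from the symmetries listed in~\cite[Section~1.1]{Knots}. As
$A(x)-A(y)=n_z(D)-n_w(D)$, the functions $\gr_z$ and $\gr_w-2A$ differ by a
constant. Grading $\HFKa\otimes\Q$ by either of them gives the same graded
vector space as grading it by $\gr_w$, by invariance under reversal of $K$
and by conjugation symmetry respectively. This space is non-zero and
finite-dimensional, so the constant is zero.}
\begin{equation}
\label{eq:Bigrading}
\gr=\gr_w,\qquad A=\tfrac12(\gr_w-\gr_z),
\end{equation}
and by~\cite[Section~1.1]{Knots},
\begin{equation}
\label{eq:Euler}
\sum_s\chi\big(\HFKa(S^3,K,s)\big)\,T^s=\Delta_K(T).
\end{equation}

Finally, we use the following standard feature of Heegaard moves.
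\begin{itemize}
\item[$(*)$] An isotopy or handleslide of a $\beta$-curve which avoids $w$,
and which is stationary near the points of a generator $x$, does not change
$\gr_w(x)$.
\end{itemize}
Indeed, the isomorphisms associated to these moves in
\cite[Sections~7.3 and~9]{HolDisk} count disks or triangles of index zero
with $n_w=0$. By additivity of the index, two generators joined by any such
class have equal degrees. The two copies of $x$ are joined by the constant
disk for an isotopy, and by the usual union of small triangles for a
handleslide.

\subsection{The diagram of a decorated projection}

We describe the diagram of~\cite{Alternating} in a form suited to counting.
If $G$ has no crossings, the genus one diagram with a single generator proves
the theorem, so assume that there is at least one.

Thicken $G$ to a surface $F\subset S^2$, made of a square $Q_v$ at each
crossing $v$ and a band along each edge. Each end of a band is a full side of
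a square. We identify the corners at $v$ with the vertices of $Q_v$; see
Figure~\ref{fig:Crossing}. Let $N\subset S^3$ be a regular neighborhood of
$G$, symmetric about $S^2$, with $N\cap S^2=F$. Its boundary $\Sigma$
consists of an upper copy $F^+$ and a lower copy $F^-$ of $F$, glued along
$\partial F$. We write $P^\pm$ for the two copies of a square or band $P$.
The $\alpha$-handlebody is the exterior of $N$, so $\Sigma$ is oriented like
the plane along $F^-$, and oppositely along $F^+$. The curves and basepoints
are as follows.
\begin{itemize}
\item The $\alpha$-curves are the components of $\partial F$, except for the
one in $R_0$.
\item The curve $\beta_v$ is a lift of $\partial Q_v$. The two sides crossed
by the understrand are lifted to $F^+$, and the two sides crossed by the
overstrand are lifted to $F^-$.
\item The curve $\beta_0$ is the union of both lifts of an arc across the
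middle of the marked band. From now on, the two halves of this band count as
separate bands.
\item The points $z$ and $w$ lie on the omitted component of $\partial F$. In
the direction of $K$, the point $z$ comes just before $\beta_0$, and $w$ just
after it.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.85]
\fill[black!8] (-3,-1) rectangle (3,1);
\fill[black!8] (-1,-2.4) rectangle (1,2.4);
\foreach \a in {-1,1} \foreach \b in {-1,1} {
  \draw (3*\a,\b)--(\a,\b)--(\a,2.4*\b);
  \fill (\a,\b) circle (2.5pt);}
\draw[gray,->] (-3,0)--(3,0);
\draw[gray] (0,-2.4)--(0,-0.15);
\draw[gray,->] (0,0.15)--(0,2.4);
\draw[very thick] (-1,1)--(1,1) (-1,-1)--(1,-1);
\draw[very thick,dashed] (-1,-1)--(-1,1) (1,-1)--(1,1);
\node at (0.5,0.5) {$Q_v$};
\node at (2.2,0.5) {$B$};
\node at (0.5,1.8) {$C$};
\node[above right] at (1,1) {$o_v$, $\eta=-1$};
\node[below left] at (-1,-1) {$\eta=-1$, $i_v$};
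\node[above left] at (-1,1) {$\eta=+1$};
\node[below right] at (1,-1) {$\eta=+1$};
\end{tikzpicture}
\caption{\label{fig:Crossing}
\textbf{The surface $F$ at a positive crossing.} The curve $\beta_v$ follows
the solid sides of the square in $F^+$ and the dashed sides in $F^-$. The
bands are labeled as in the proof of Lemma~\ref{lemma:Corner}, for the corner
$c=o_v$.}
\end{figure}

Each $\beta_v$ bounds a saddle-shaped disk in $N$ which passes below the
overstrand and above the understrand. Cutting $N$ along these disks leaves a
tubular neighborhood of $K$, with meridian $\beta_0$. The $\alpha$-curves
bound disks in $S^2$ which cut the exterior of $N$ into a ball. So we have a
Heegaard diagram for $K$.

The curve $\beta_0$ meets $\alphas$ only once, on the curve in $R_1$, and
every generator contains this point. The other points of $\alphas\cap\betas$
are the corners outside $R_0$. Hence the generators are exactly the states.

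\subsection{Calculation of the gradings}

For a corner $c$, put $\eta(c)=-1$ if the overstrand sweeps over $c$ when it
is turned counterclockwise onto the understrand, and $\eta(c)=+1$ otherwise.
Then $\eta=-\epsilon(v)$ at $i_v$ and $o_v$, and $\eta=\epsilon(v)$ at the
other two corners of $v$. Consequently
\begin{equation}
\label{eq:Delta}
M(x)-S(x)=-\frac12\sum_v\epsilon(v)\,(x_{i_v}+x_{o_v})
=\frac14\sum_v\big(\eta(x(v))-\epsilon(v)\big).
\end{equation}

Let $D$ be any domain from a state $x$ to a state $y$. It has a constant
multiplicity $D(P^\pm)$ on each copy of each square or band $P$. Put
$q_v=D(Q_v^+)+D(Q_v^-)$.

\begin{lemma}
\label{lemma:Corner}
At every corner $c$ of a crossing $v$,
\[
4n_c(D)=2q_v+\eta(c)\,(x_c-y_c).
\]
\end{lemma}

\begin{proof}
Let $B$ and $C$ be the two ends of bands which meet at $c$, with $B$ on the
overstrand and $C$ on the understrand. The curves $\partial F$ and $\beta_v$
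divide a neighborhood of $c$ in $\Sigma$ into the four quadrants
\begin{equation}
\label{eq:Quadrants}
B^+\cup Q_v^+,\qquad C^+,\qquad C^-\cup Q_v^-,\qquad B^-.
\end{equation}
In particular $q_v=D(B^+)+D(C^-)$, and so
\[
4n_c(D)-2q_v=\big(D(B^-)-D(B^+)\big)-\big(D(C^-)-D(C^+)\big).
\]
Orient $\partial F$ as the boundary of the planar surface $F$. The two
bracketed terms are the multiplicities of $\partial_\alpha D$ along the sides
of $B$ and $C$ which end at $c$. (On the omitted component of $\partial F$,
both are zero.) If $\eta(c)=-1$, then $\partial F$ arrives at $c$ along $B$
and leaves along $C$. The right side is then the coefficient of $c$ in
$\partial(\partial_\alpha D)$, which is $y_c-x_c$. If $\eta(c)=+1$, the
direction is reversed, and the right side is $x_c-y_c$.
\end{proof}

\begin{lemma}
\label{lemma:Relative}
For any two states, $\gr_w(x)-\gr_w(y)=M(x)-M(y)$.
\end{lemma}

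\begin{proof}
Choose a domain $D$ from $x$ to $y$, and omit it from the notation. Assign
right angles to the vertices of the bands, and angle zero to the vertices of
the squares. Each quadrant in~\eqref{eq:Quadrants} then has a right angle, as
it should. A band has Euler measure $0$ and a square has Euler measure $-1$,
so $e=-\sum_vq_v$. The common point of $x$ and $y$ on $\beta_0$ contributes
$n_w+n_z$ to $n_x+n_y$. By Lemma~\ref{lemma:Corner}, whether or not
$x(v)=y(v)$, the crossing $v$ contributes
\[
n_{x(v)}+n_{y(v)}=q_v+\tfrac14\big(\eta(x(v))-\eta(y(v))\big).
\]
The $q_v$ cancel against $e$, and Equation~\eqref{eq:Delta} gives
\begin{equation}
\label{eq:First}
e+n_x+n_y-n_w-n_z=\big(M(x)-S(x)\big)-\big(M(y)-S(y)\big).
\end{equation}

Next, $4n_{o_v}$ is the sum of $D(P^+)+D(P^-)$ over the two bands $P$ leaving
$v$, and $4n_{i_v}$ is the same sum over the two bands entering $v$. In
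$\sum_v(4n_{o_v}-4n_{i_v})$, every band cancels except the two which abut
$\beta_0$, and these contribute $2n_z-2n_w$. Applying
Lemma~\ref{lemma:Corner} at $o_v$ and $i_v$, where $\eta=-\epsilon(v)$, we
get
\begin{equation}
\label{eq:Second}
n_z-n_w=\frac12\sum_v\epsilon(v)\big((x_{i_v}-y_{i_v})-(x_{o_v}-y_{o_v})\big)
=S(x)-S(y).
\end{equation}
Now add~\eqref{eq:First} and~\eqref{eq:Second}, and compare
with~\eqref{eq:Index}.
\end{proof}

\begin{lemma}
\label{lemma:Absolute}
There is a state $x$ with $\gr_w(x)=0=M(x)$.
\end{lemma}

\begin{proof}
Travel along $K$ from $w$ to $z$, visiting each crossing twice. Let $a_v$ be
the side through which we enter $Q_v$ on the second visit, and let $\gamma_v$
be the circle formed by both lifts of $a_v$. One of these lifts lies in
$\beta_v$. After a small isotopy of $\beta_v$, we may assume that the two
curves also agree near its endpoints. Let $\gammas$ consist of $\beta_0$ and
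the $\gamma_v$.

We first slide $\betas$ to $\gammas$. Cutting $\Sigma$ along $\betas$ gives a
tube which follows $K$ from $w$ to $z$. Its two ends are copies of $\beta_0$,
and at each visit to a crossing $u$ it has a hole bounded by a copy of
$\beta_u$. The circle $\gamma_v$ goes around the tube immediately before the
second hole belonging to $v$, touching that hole along the arc
$\beta_v\cap\gamma_v$. Thus the part of the tube beyond $\gamma_v$ is a disk
with holes, not containing $w$, whose outer boundary is made of the two arcs
$\beta_v-\gamma_v$ and $\gamma_v-\beta_v$. (The far end of the tube counts as
one of its holes.) Push the first arc across this disk onto the second, with
a handleslide at each hole. This turns $\beta_v$ into $\gamma_v$, keeping
their common arc fixed. We treat the crossings in the order of their second
visits. When the turn of $v$ comes, no crossing already treated is visited
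beyond $\gamma_v$, so the disk we need has not been disturbed.

The circle $\gamma_v$ meets $\partial F$ only at the two ends of $a_v$. These
points stay fixed during the moves, and neither of them is $o_v$. Hence every
generator $x$ of $(\Sigma,\alphas,\gammas,w)$ is a state with $M(x)=0$, and
by~$(*)$ its degree in this diagram is $\gr_w(x)$.

Let $\rho$ be the reflection of $\Sigma$ which exchanges $F^+$ and $F^-$. It
reverses orientation, preserves each curve of $\gammas$, and fixes
$\partial F$ pointwise; in particular it fixes $\alphas$ and $w$. If $D$ is a
domain from $x$ to $y$ in the new diagram, then so is the chain $\rho_*D$,
because $\partial_\alpha\rho_*D=\partial_\alpha D$. The multiplicity of
$\rho_*D$ at $\rho(p)$ is minus that of $D$ at $p$. So replacing $D$ by
$\rho_*D$ negates every term on the right of~\eqref{eq:Index}, and therefore
$\gr_w(x)=\gr_w(y)$. Thus all generators of
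$\CFa(\Sigma,\alphas,\gammas,w)$ have the same degree. Since the homology of
this complex is $\Z$ in degree zero, a generator exists and its degree is
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:States}]
We have identified the generators with the states, and
Lemmas~\ref{lemma:Relative} and~\ref{lemma:Absolute} give
\[
\gr_w(x)=M(x)=-\sum_v\epsilon(v)\,x_{o_v}.
\]
Reversing the orientation of $K$ does not change $\Sigma$, $\alphas$,
$\betas$ or the signs $\epsilon(v)$. It exchanges $w$ with $z$, and $i_v$
with $o_v$. The same formula for the reversed knot therefore reads
$\gr_z(x)=-\sum_v\epsilon(v)\,x_{i_v}$. By~\eqref{eq:Bigrading}, we conclude
that $\gr(x)=M(x)$ and $A(x)=S(x)$.
\end{proof}

\section{Alternating knots}

In an alternating projection, $\eta$ takes a single value on the corners of
each region, and opposite values on regions which share an edge. Call a
region \emph{black} if this value is $+1$, and \emph{white} otherwise. We use
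the classical formula of Gordon and Litherland for the signature, in the form
it takes for an alternating projection, where the Goeritz form is definite.

\begin{theorem}[Theorem~6 of~\cite{GordonLitherland}; Proposition~3.3
of~\cite{Lee}]
\label{thm:Signature}
If $K$ has an alternating projection with $b$ black regions and $k_+$
positive crossings, then $\sigma(K)=b-1-k_+$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Alternating}]
Decorate an alternating projection of $K$ with $k\geq1$ crossings. Exactly
one of $R_0$ and $R_1$ is black, so every state $x$ has $b-1$ corners in
black regions and $k-(b-1)$ in white ones. Hence
$\sum_v\eta(x(v))=2(b-1)-k$, while $\sum_v\epsilon(v)=2k_+-k$. By
Theorem~\ref{thm:States}, Equation~\eqref{eq:Delta} and
Theorem~\ref{thm:Signature},
\[
\gr(x)-A(x)=\frac{b-1-k_+}{2}=\frac{\sigma}{2}.
\]
The differential lowers $\gr-A$ by one, so it vanishes. Thus
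$\HFKa(S^3,K,s)$ is a free Abelian group concentrated in degree
$s+\frac{\sigma}{2}$, and by~\eqref{eq:Euler} its rank is $|a_s|$.
\end{proof}

\end{document}
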